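\documentclass[prd]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Minimum parton cross section implied by the measurements \\
of total, elastic and diffractive cross sections at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $pp$ cross sections measured at LHC are close to the Miettinen--Pumplin
bound $\sigma_{\rm el}+\sigma_{\rm diff}\le\sigma_{\rm tot}/2$. From this fact
Lipari and Lusignoli obtained, in a one--parameter multi--channel eikonal model,
a lower limit of $6\times10^6$~mb on the parton cross section.
In this work the distribution of the scattering eigenstates is arbitrary, and we
look for the smallest parton cross section compatible with a given elastic
amplitude and a given relative distance $\epsilon$ from the bound.
The minimum over all multi--channel eikonal models is found exactly. It grows only
as $\sigma_{\rm tot}\ln(1/\epsilon)$, and is a few hundred mb at 7~TeV.
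If the eikonals are built from $k$ decreasing shapes in impact parameter, we prove
that the growth is exponential, whatever the distribution of their weights.
When each eigenstate has one shape, the exponent is determined to better than two
parts in $10^4$. For a Gaussian opacity function the minimum then behaves as
$C^{1/(k\epsilon)}$, with $C$ asymptotically between 15.99 and 16.
For factorized models ($k=1$) we also give explicit lower and upper limits on the
minimum at finite $\epsilon$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Models of high energy $pp$ collisions, including those used for cosmic ray showers,
usually relate the hadronic cross sections to the number of parton interactions in
a collision. Diffraction is included with the method of Good and Walker \cite{GW},
in which the initial state is a superposition of eigenstates that are absorbed with
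different probabilities. The sum of the elastic and diffractive cross sections then
cannot exceed one half of the total \cite{Pumplin,MP}.

Lipari and Lusignoli \cite{LL} observed that the LHC data at $\sqrt s=7$~TeV almost
saturate this bound. They assumed that the eikonals of all eigenstates have the same
shape in impact parameter, with normalizations following the gamma distribution of
\cite{MT,LL09}. In that model they found that the parton cross section
$\sigma_{\rm parton}$ exceeds about $6\times10^6$~mb at 95\% C.L., and suggested that
it actually diverges. It was left open how much of this conclusion is due to the
data, how much to the common shape, and how much to the gamma distribution.

Other studies also work with particular families of eigenstates. A common shape is
used with a product of two gamma variables in \cite{Broilo}, and with two or five
couplings per proton in \cite{LR}. Eigenstates with different form factors are used
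in \cite{KMR}, and grey discs of fluctuating radius in \cite{BGL}. The connection
between diffraction and multiple parton interactions is examined in a two--channel
model in \cite{Treleani}. Among results that do not rely on a fit, \cite{TT}
generalizes the bound on diffraction beyond absorptive scattering, and \cite{Li}
constrains single--scale eikonals with the position of the elastic dip.
We are not aware of a limit on $\sigma_{\rm parton}$ that goes beyond
$\sigma_{\rm parton}\ge\sigma_{\rm eik}$ \cite{LL} and holds for all distributions of
eigenstates.

Here we derive such limits, together with models that attain or approach them.
The quantity that decides the outcome is the number $k$ of independent shapes.
With no restriction on $k$ the divergence at saturation is logarithmic,
equation~(\ref{eq:log}). For each finite $k$ it is exponential,
equations~(\ref{eq:kbound})--(\ref{eq:sharp}). The second result extends the
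qualitative conclusion of \cite{LL} from one distribution to all of them, and gives
the rate of the divergence, which is not that of the gamma distribution.

The plan of the paper is the following. Sections~\ref{sec:data} and~\ref{sec:def}
collect the data and the definitions. Section~\ref{sec:general} solves the
unrestricted problem, section~\ref{sec:k} treats $k$ shapes, and
section~\ref{sec:fact} gives a closed formula for $k=1$ and the numerical values.
A discussion follows. Two appendices contain the longer proofs.

\section{Cross section measurements at LHC}
\label{sec:data}
To allow a direct comparison we use the same input as \cite{LL}.
At $\sqrt s=7$~TeV TOTEM \cite{TOTEM} measures $\sigma_{\rm tot}=98.3\pm2.8$~mb and
$\sigma_{\rm el}=24.8\pm1.2$~mb. The single and double diffractive fractions of the
inelastic cross section found by ALICE \cite{ALICE} are $0.20^{+0.04}_{-0.07}$ and
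$0.12^{+0.05}_{-0.04}$. The combination made in \cite{LL} gives
$(\sigma_{\rm el}+\sigma_{\rm diff})/\sigma_{\rm tot}=0.495^{+0.05}_{-0.06}$.

We describe the distance from the Miettinen--Pumplin bound by the deficit $D$ and by
its relative size $\epsilon$:
\begin{equation}
D=\frac{\sigma_{\rm tot}}{2}-\sigma_{\rm el}-\sigma_{\rm diff}
 =\epsilon\,\frac{\sigma_{\rm tot}}{2}~.
\end{equation}
The central value is $\epsilon=0.01$, and one standard deviation above it is
$\epsilon=0.13$. If the error is treated as Gaussian, the one--sided 95\% C.L. limit
is $\epsilon\le0.21$.

\section{Opacity and eikonal functions}
\label{sec:def}
As in \cite{LL}, the real part of the amplitude is neglected. At fixed energy, each
eigenstate of the $pp$ system has a partial eikonal $\Omega(b)\ge0$ and a partial
opacity $G=1-e^{-\Omega}$. It undergoes on average $2\Omega(b)$ parton interactions.
Brackets denote the average over eigenstates, whose probabilities do not depend on
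$b$. The opacity function is $\Gamma(b)=\langle G\rangle$, and
\begin{equation}
\sigma_{\rm tot}=2\int d^2b\,\Gamma,\qquad
\sigma_{\rm el}=\int d^2b\,\Gamma^2,\qquad
\sigma_{\rm el}+\sigma_{\rm diff}=\int d^2b\,\langle G^2\rangle,\qquad
\sigma_{\rm parton}=2\int d^2b\,\langle\Omega\rangle .
\end{equation}
The deficit is therefore
\begin{equation}
D=\int d^2b~\Delta,\qquad
\Delta=\left\langle e^{-\Omega}\left(1-e^{-\Omega}\right)\right\rangle .
\end{equation}
With a single channel, $\sigma_{\rm parton}$ reduces to
$\sigma_{\rm eik}=-2\int d^2b\,\ln(1-\Gamma)$.

The function $\Gamma(b)$ is determined by elastic scattering and is held fixed.
We assume that it decreases from $\Gamma_0\le1$ at $b=0$ to zero, so that it can
replace $b$ as the integration variable:
\begin{equation}
\int d^2b~(\cdots)=\int_0^{\Gamma_0}d\Gamma~a(\Gamma)\,(\cdots),\qquad
a(\Gamma)=\left|\frac{d(\pi b^2)}{d\Gamma}\right| .
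\end{equation}
We take $a$ continuous and positive on $(0,\Gamma_0]$, and bounded by a multiple of
$\Gamma^{-p}$ for some $p<2$. This allows both Gaussian and exponential tails in $b$.
An important role will be played by the finite area
\begin{equation}
K=\left[\int_0^{\Gamma_0}d\Gamma\,\sqrt{a(\Gamma)}\right]^2
 =2\pi\left[\int_0^\infty db\,\sqrt{b\,|d\Gamma/db|}\right]^2 .
\label{eq:K}
\end{equation}

For numerical values we use the Gaussian $\Gamma=\Gamma_0\,e^{-b^2/2B}$, which
corresponds to an exponential diffraction cone of slope $B$. In this case
\begin{equation}
a=\frac{A}{\Gamma},\qquad A=2\pi B,\qquad \sigma_{\rm tot}=2A\Gamma_0,\qquad
K=2\sigma_{\rm tot} .
\label{eq:gauss}
\end{equation}
The TOTEM data give $\Gamma_0=4\sigma_{\rm el}/\sigma_{\rm tot}\simeq1$. Then
$\sigma_{\rm eik}=\pi^2\sigma_{\rm tot}/6=162$~mb, in agreement with the value
$156\pm14$~mb extracted in \cite{LL}.

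We say that a model has $k$ \emph{shapes} if
\begin{equation}
\Omega(b)=\sum_{i=1}^k\Omega_i(b),\qquad \Omega_i(b)=\alpha_i\,x_i(b),\qquad
\alpha_i\ge0,\qquad\langle\alpha_i\rangle=1,
\label{eq:shapes}
\end{equation}
where the functions $x_i(b)\ge0$ are non--increasing and common to all eigenstates.
The number of eigenstates and the joint distribution of the weights $\alpha_i$ are
arbitrary. A soft and a hard component with fluctuating strengths give $k=2$.
A model is \emph{unmixed} if each eigenstate has at most one non--zero weight, as
happens when every eigenstate is given its own form factor.

The \emph{factorized} models, $k=1$, are always unmixed. They include those of
\cite{LL,MT,LL09,Broilo,LR}. For them the monotonicity of $x(b)$ follows from that of
$\Gamma(b)$.

We call $\sigma_{\rm min}(D)$ the infimum of $\sigma_{\rm parton}$ over all models
with the given $\Gamma(b)$ and with deficit at most $D$. The same infimum over models
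with at most $k$ shapes is $\sigma^{(k)}_{\rm min}(D)$. Only models with finite
$\sigma_{\rm parton}$ need to be considered.

\section{General multi--channel eikonal model}
\label{sec:general}
The function
\begin{equation}
f(g)=-\frac{\ln(1-g)}{g}=\sum_{n\ge0}\frac{g^n}{n+1}
\end{equation}
is increasing and convex, and $\Omega=G\,f(G)$. At fixed $b$, Jensen's inequality
with the normalized weight $G/\Gamma$ gives
\begin{equation}
\langle\Omega\rangle\ge\Gamma\,f(g),\qquad
g(b)=\frac{\langle G^2\rangle}{\Gamma}\ge\Gamma .
\label{eq:jensen}
\end{equation}
For $0<D\le\sigma_{\rm tot}/2-\sigma_{\rm el}$, define $g_*(b)$ and the constant
$c\in[0,1)$ by
\begin{equation}
g_*(b)=\max\{\Gamma(b),c\},\qquad
\int d^2b~\Gamma\,g_*=\frac{\sigma_{\rm tot}}{2}-D .
\label{eq:c}
\end{equation}
Wherever $g_*>c$ one has $g\ge\Gamma=g_*$. Convexity therefore gives, at every $b$,
\begin{equation}
f(g)-f(g_*)\ge f'(g_*)\,(g-g_*)\ge f'(c)\,(g-g_*) .
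\end{equation}
We multiply by $\Gamma$ and integrate. If the deficit is at most $D$, the right hand
side has a non--negative integral, so that
$\sigma_{\rm parton}\ge2\int d^2b\,\Gamma f(g_*)$.

This value is attained. Label the eigenstates by a number $\tau$ uniform in $(0,1)$.
Set $G=g_*(b)$ inside the disc where $\Gamma(b)>c\,\tau$, and $G=0$ outside.
Then $\langle G\rangle=\Gamma$, $\langle G^2\rangle=\Gamma g_*$, and
(\ref{eq:jensen}) is an equality. We conclude that
\begin{equation}
\sigma_{\rm min}(D)=2\int d^2b~\Gamma(b)\,f\big(\max\{\Gamma(b),c\}\big) .
\label{eq:exact}
\end{equation}
Extremal distributions with two values are standard in moment problems \cite{KS}.
Grey discs of fluctuating radius were introduced as a model in \cite{BGL}.
Equation (\ref{eq:exact}) shows that such discs, darkened in the region $\Gamma>c$,
produce a given diffractive cross section with the fewest parton interactions.

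The average of $g_*$ with weight $\Gamma$ is $1-\epsilon$, so Jensen's inequality gives
$\sigma_{\rm min}\ge\sigma_{\rm tot}f(1-\epsilon)$. On the other hand
$c\le1-\epsilon$ and $f(g_*)\le f(c)+f(\Gamma)$. Hence
\begin{equation}
\sigma_{\rm tot}\,\frac{\ln(1/\epsilon)}{1-\epsilon}~\le~\sigma_{\rm min}~\le~
\sigma_{\rm tot}\,\frac{\ln(1/\epsilon)}{1-\epsilon}+\sigma_{\rm eik} .
\label{eq:log}
\end{equation}
The lower limit involves only integrated cross sections. For the Gaussian with
$\Gamma_0=1$, equations (\ref{eq:c}) and (\ref{eq:exact}) become
\begin{equation}
c=\sqrt{1-2\epsilon},\qquad
\sigma_{\rm min}=\sigma_{\rm tot}
\left[-\ln(1-c)+\frac{\pi^2}{6}-{\rm Li}_2(c)\right].
\label{eq:exactG}
\end{equation}
Even for $\epsilon=0.01$ this is only 458~mb.

\section{Multi--channel eikonal with $k$ shapes}
\label{sec:k}
The model just constructed uses a continuum of shapes. We now show that with a finite
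number of them the parton cross section must be exponentially large.

Consider the $x_i$ as non--decreasing functions of $\Gamma$. They vanish as
$\Gamma\to0$. They are also locally Lipschitz, because for $\Gamma'<\Gamma$
\begin{equation}
\Gamma-\Gamma'\ge\big\langle\alpha_i\,e^{-\Omega(\Gamma)}\big\rangle\,
[x_i(\Gamma)-x_i(\Gamma')] .
\end{equation}
We can therefore differentiate $\Gamma=1-\langle e^{-\Omega}\rangle$, and obtain
\begin{equation}
d\Gamma=\sum_i y_i\,du_i,\qquad u_i=\ln x_i,\qquad
y_i=\big\langle\Omega_i\,e^{-\Omega}\big\rangle\le x_i .
\label{eq:flux}
\end{equation}
Let $\bar a(\Gamma)$ be any non--increasing function with $0\le\bar a\le a$.
The central step is the inequality
\begin{equation}
D~\ge~\sum_i\int\bar a\,\Delta\,y_i\,du_i~\ge~
\frac23\sum_i\int\bar a\,y_i^2\,du_i .
\label{eq:key}
\end{equation}
Its first part follows from (\ref{eq:flux}). We prove the second part for each $i$
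separately.

The function
$\psi(\Omega)=(1-e^{-\Omega})/\Omega=\int_0^1d\tau\,e^{-\tau\Omega}$ is convex, and
$1-e^{-\Omega}\ge\Omega_i\,\psi(\Omega_i)$. We write a product of two averages as an
average over two independent eigenstates, one of them primed, and set
$Z=\Omega_i+\Omega_i'$. Symmetrizing in the two states and using convexity,
\begin{equation}
\Delta\,y_i\ge\Big\langle\!\Big\langle
\Omega_i\Omega_i'\,e^{-\Omega-\Omega'}\,\psi(Z/2)\Big\rangle\!\Big\rangle,
\qquad
y_i^2=\Big\langle\!\Big\langle
\Omega_i\Omega_i'\,e^{-\Omega-\Omega'}\Big\rangle\!\Big\rangle .
\end{equation}
For a fixed pair with $\alpha_i\alpha_i'>0$ one has
\begin{equation}
\bar a\,\Omega_i\Omega_i'\,e^{-\Omega-\Omega'}du_i=W\,Z\,e^{-Z}dZ,\qquad
W=\bar a\,\frac{\alpha_i\alpha_i'}{(\alpha_i+\alpha_i')^2}\,
\exp\Big[-\sum_{j\ne i}(\Omega_j+\Omega_j')\Big].
\end{equation}
As $\Gamma$ increases, $Z$ grows from zero and $W$ does not increase. The weight $W$
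is thus a positive superposition of step functions, and it is enough to compare the
two integrals between zero and an arbitrary $Z$. Their difference is
\begin{equation}
\int_0^ZdZ'\,Z'e^{-Z'}\left[\psi(Z'/2)-\frac23\right]
=\frac43\,e^{-Z}\left(e^{-Z/2}-1+\frac Z2\right)\ge0 .
\end{equation}
This proves (\ref{eq:key}).

A small deficit thus forces the $y_i$ to be small. By (\ref{eq:flux}), the logarithms
$u_i$ must then cover a long range. To make this quantitative, define
$\Phi(\Gamma)=\int_0^\Gamma d\Gamma'\sqrt{\bar a}$ and choose $0<\gamma<\Gamma$.
In (\ref{eq:flux}) we discard the $i$-th term whenever $x_i\le\gamma/k$.
Since $y_i\,du_i\le dx_i$, this removes a part of $d\Gamma$ of total measure at most
$\gamma$. Since $\bar a$ does not increase, that part contributes at most
$\Phi(\gamma)$ to $\Phi(\Gamma)$. The Cauchy--Schwarz inequality and (\ref{eq:key})
then give
\begin{equation}
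[\Phi(\Gamma)-\Phi(\gamma)]^2
\le\Bigg[\sum_i\int_{x_i>\gamma/k}\sqrt{\bar a}\;y_i\,du_i\Bigg]^2
\le\frac{3D}{2}\sum_i\ln\left(1+\frac{k\,x_i}{\gamma}\right)
\le\frac{3kD}{2}\,\ln\left(1+\frac{\langle\Omega\rangle}{\gamma}\right).
\end{equation}
Here the integrals stop at $\Gamma$, and the last step uses the concavity of the
logarithm and $\sum_ix_i=\langle\Omega\rangle$. Finally $\langle\Omega\rangle$ does
not increase with $b$, so $\sigma_{\rm parton}\ge2\pi b^2\langle\Omega(b)\rangle$.

We have shown that every model with $k$ shapes satisfies, for all $b>0$ and all
$0<\gamma<\Gamma(b)$,
\begin{equation}
\sigma_{\rm parton}\ge2\pi b^2\gamma
\left\{\exp\left[\frac{2\,[\Phi(\Gamma(b))-\Phi(\gamma)]^2}{3kD}\right]-1\right\}.
\label{eq:kbound}
\end{equation}
Solved for $D$, this is a strengthened Miettinen--Pumplin bound for models with a
given parton cross section.

The dependence of the exponent on $D$ and $k$ cannot be improved.
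In appendix~\ref{app:models} we construct unmixed models with $k$ shapes that
reproduce $\Gamma(b)$ exactly and give the upper limit in
\begin{equation}
\frac23\,\Phi(\Gamma_0)^2\le
\liminf_{D\to0}\,kD\ln\frac{\sigma^{(k)}_{\rm min}}{\sigma_{\rm tot}}\le
\limsup_{D\to0}\,kD\ln\frac{\sigma^{(k)}_{\rm min}}{\sigma_{\rm tot}}\le K\ln2 .
\label{eq:asym}
\end{equation}
The lower limit follows from (\ref{eq:kbound}), taking first $D\to0$ and then $b$ and
$\gamma$ to zero. When $a$ is non--increasing, as for the Gaussian, one can choose
$\bar a=a$. Then $\Phi(\Gamma_0)^2=K$, and the two sides differ by 4\%.

For unmixed models the gap can be almost closed, with no monotonicity assumption on
$a$. In appendix~\ref{app:const} we prove that, if the infimum is taken over these
models,
\begin{equation}
\frac{499}{720}\,K\le
\liminf_{D\to0}\,kD\ln\frac{\sigma^{(k)}_{\rm min}}{\sigma_{\rm tot}}\le
\limsup_{D\to0}\,kD\ln\frac{\sigma^{(k)}_{\rm min}}{\sigma_{\rm tot}}\le K\ln2 .
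\label{eq:sharp}
\end{equation}
The two coefficients are $0.69306$ and $0.69315$. For a Gaussian opacity
$K/D=4/\epsilon$. Writing
$\sigma^{(k)}_{\rm min}=\sigma_{\rm tot}\,C^{1/(k\epsilon)}$, all limit values of $C$
for $\epsilon\to0$ lie between $e^{499/180}=15.994$ and 16.

\section{Factorized multi--channel eikonal}
\label{sec:fact}
For $k=1$, the class of models to which that of \cite{LL} belongs, the limit at finite
$D$ can be made stronger. We drop the index $i$, and assume only that
$a\ge A/\Gamma$ for $\Gamma\le\Gamma_1$, with some constants $A$ and
$\Gamma_1\le\Gamma_0$. We define $\Gamma_*=3D/(2A)$ and suppose $\Gamma_*<\Gamma_1$.

Let $\eta=y/\Gamma=d\ln\Gamma/d\ln x$. Since $\Omega e^{-\Omega}\le1-e^{-\Omega}$, one
has $0<\eta\le1$. Since $\langle\alpha\rangle=1$, one has $x/\Gamma\to1$ as
$\Gamma\to0$. Fix $\Gamma$ between $\Gamma_*$ and $\Gamma_1$, and define
$\zeta\in(0,1)$ by $\zeta(2-\zeta)=\Gamma_*/\Gamma$. With $\eta$ evaluated at
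$t\,\Gamma$,
\begin{equation}
\ln\frac{x}{\Gamma}=\int_0^1\frac{dt}{t}\left(\frac1\eta-1\right),\qquad
\int_0^1dt~\eta\le\zeta(2-\zeta),
\label{eq:eta}
\end{equation}
where the second relation is (\ref{eq:key}). For every $\eta\in(0,1]$,
\begin{equation}
\frac1t\left(\frac1\eta-1\right)+\frac{\eta}{\zeta^2}\ge
\begin{cases}
1/\zeta^2 & \text{for } t\le\zeta^2,\\[1mm]
2/(\zeta\sqrt t)-1/t & \text{for } t>\zeta^2 .
\end{cases}
\end{equation}
Integrating over $t$ and using (\ref{eq:eta}), we find
\begin{equation}
x/\Gamma\ge\zeta^2e^{2/\zeta-2} .
\label{eq:xlow}
\end{equation}
For $\Gamma\le\Gamma_*$ we use simply $x/\Gamma\ge1$.

To integrate over impact parameter, consider
$P(\Gamma)=\Gamma\,\zeta^3e^{2/\zeta-2}/(2-\zeta)$. It satisfies
$P(\Gamma_*)=\Gamma_*$ and
\begin{equation}
\frac{dP}{d\Gamma}=\zeta^2e^{2/\zeta-2}
\left[1-\frac{\zeta^2}{(1-\zeta)(2-\zeta)}\right]\le\frac x\Gamma .
\end{equation}
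It follows that
$\sigma_{\rm parton}\ge2A\int_0^{\Gamma_1}d\Gamma\,x/\Gamma\ge2A\,P(\Gamma_1)$.
For the Gaussian we take $\Gamma_1=\Gamma_0$. Then, for every distribution of
$\alpha$ and every $0<\epsilon<2/3$,
\begin{equation}
\sigma_{\rm parton}\ge\sigma_{\rm tot}\,\frac{\zeta^3}{2-\zeta}\,e^{2/\zeta-2},
\qquad \zeta=1-\sqrt{1-\frac{3\epsilon}{2}} .
\label{eq:main}
\end{equation}
In the opposite direction, for each $U\ge2\ln2$ appendix~\ref{app:models} gives a
factorized model with the same Gaussian opacity and
\begin{equation}
\sigma_{\rm parton}\le\sigma_{\rm tot}\,\frac{8\,e^U}{U^3},\qquad
\epsilon\le4\lambda-4\lambda^2+2\lambda^2\ln\frac{1}{2\lambda},\qquad
\lambda=\frac{\ln2}{U} .
\label{eq:upper}
\end{equation}
Neither (\ref{eq:main}) nor (\ref{eq:upper}) depends on $\Gamma_0$ at fixed
$\sigma_{\rm tot}$ and $\epsilon$. Their values at 7~TeV are in table~\ref{tab}.

\begin{table}[h]
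\caption{Smallest parton cross section, in mb, for a Gaussian opacity with
$\sigma_{\rm tot}=98.3$~mb and $\Gamma_0=1$. The last column is evaluated at
$\lambda=0.052$, $0.032$ and $0.00248$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\epsilon$ & All models, exact (\ref{eq:exactG}) &
$k=1$, lower limit (\ref{eq:main}) & $k=1$, upper limit (\ref{eq:upper})\\
\hline
0.21 (95\% C.L.) & 204 & $4.0\times10^3$ & $2.1\times10^5$\\
0.13 ($1\sigma$) & 237 & $2.1\times10^6$ & $2.0\times10^8$\\
0.01 (central value) & 458 & $10^{109}$ & $10^{117}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We can now compare with the gamma distribution of variance $w$, for which \cite{LL}
\begin{equation}
\langle\Omega\rangle=\frac{(1-\Gamma)^{-w}-1}{w},\qquad
\Delta=(1-\Gamma)\left\{1-\left[2-(1-\Gamma)^w\right]^{-1/w}\right\}.
\end{equation}
As $w\to\infty$ one has $w\Delta\to(1-\Gamma)\ln2$, whose integral over the plane is
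infinite. By Fatou's lemma $wD\to\infty$. Since $\ln\sigma_{\rm parton}$ grows at
least linearly with $w$, the product $D\ln(\sigma_{\rm parton}/\sigma_{\rm tot})$
diverges, whereas for the minimum it stays finite by (\ref{eq:sharp}).

The gamma distribution therefore overestimates the \emph{exponent} of the required
cross section by an unbounded factor. Its prediction is also very sensitive to the
central opacity: it is infinite for $\Gamma_0=1$ and $w\ge1$. The last column of the
table shows that, for the Gaussian opacity, the 95\% C.L. limit of $6\times10^6$~mb
does not survive when the distribution of $\alpha$ is left free.

\section{Discussion}
\label{sec:discussion}
We have separated the three ingredients of the limit obtained in \cite{LL}.
The data alone, interpreted in a general multi--channel eikonal framework, require
only a few hundred mb of parton cross section. This is less than the perturbative
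estimates, 1100--1465~mb, quoted there for $|t_{\rm min}|=2$~GeV$^2$.
The hypothesis of a common shape turns a logarithmic growth into an exponential one,
and no choice of the distribution of eigenstates avoids this. The gamma distribution
adds a further increase, which is an artefact of that choice.

The mechanism is simple. Near saturation almost every eigenstate is either
transparent or black, and as $b$ decreases the eigenstates must turn black one after
another. If they share one shape, the common factor $x(b)$ has to grow by a fixed
ratio for each new group of states. The states that are already black then accumulate
an enormous number of interactions, which have no effect on the amplitude.
With $k$ shapes the range of $\ln x$ can be divided into $k$ parts.

The results can be used as constraints on model building. Suppose, as an
illustration, that $\sigma_{\rm parton}\le1465$~mb at 7~TeV, with a Gaussian opacity.
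For a factorized model (\ref{eq:main}) requires $\zeta>0.196$, that is
\begin{equation}
\frac{\sigma_{\rm el}+\sigma_{\rm diff}}{\sigma_{\rm tot}}\le0.383
\end{equation}
in place of $1/2$. This is 1.9 standard deviations below the measured value.
For general $k$, equation (\ref{eq:kbound}) with $\Gamma(b)/\Gamma_0=0.93^2$ and
$\gamma/\Gamma_0=0.11^2$ gives $k\epsilon\ge0.198$. At the central value of the data
at least twenty shapes would be needed.

Some limitations should be stated. The inequalities hold within the framework of
section~\ref{sec:def}. The numbers also use the Gaussian approximation, and for
finite $k$ they depend exponentially on the opacity function. A precise analysis
should insert the measured $\Gamma(b)$ in (\ref{eq:exact}) and (\ref{eq:kbound}).
The numbers further assume, with \cite{LL}, that all the diffraction reported by
ALICE is of the Good--Walker type. If only low masses are counted, as in \cite{LR},
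$\epsilon$ is about 0.3--0.4 and the limits are much weaker.

Our lower limits apply in particular when $\alpha$ is a product of two independent
proton couplings, but the models of appendix~\ref{app:models} are not required to have
that form. Finally, we have not determined the coefficient of $K/(kD)$ exactly.
The remaining interval is that of (\ref{eq:sharp}) for unmixed models, and that of
(\ref{eq:asym}) in general.

\appendix

\section{Models close to the minimum}
\label{app:models}
Put $\ell=\ln2$. Let a fraction $1-\Gamma_0$ of the eigenstates be transparent, and
let the others have $\Omega=e^{u-v}$. Here $v$ labels the states and has cumulative
distribution $H(v)$, with $H(\infty)=\Gamma_0$. The normalization
$\langle\alpha\rangle=1$ can be restored by a rescaling.

If $e^{-\xi}$ is a standard exponential variable, then $1-\exp(-e^{u-v})$ is the
probability that $v\le u+\xi$. Denoting by $\mathbb E$ the average over $\xi$,
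\begin{equation}
\langle G\rangle=F(u)=\mathbb E\,H(u+\xi),\qquad \Delta=F(u+\ell)-F(u).
\end{equation}
The function $F$ increases from 0 to $\Gamma_0$. The equation $F(u(b))=\Gamma(b)$
therefore defines a factorized model with exactly the given opacity.

Suppose that $H^{1/m}$ has Lipschitz constant $\Lambda$, for an integer $m\ge1$.
Since $F^{1/m}$ is the $L^m$ norm of $H^{1/m}(u+\xi)$, Minkowski's inequality shows
that it has the same constant. Together with $G(1-G)\le G$ this gives
\begin{equation}
\Delta\le\min\left\{\Gamma,~(\Gamma^{1/m}+\Lambda\ell)^m-\Gamma\right\}
\le m\,2^{m-1}\Lambda\,\ell~\Gamma^{1-1/m} .
\label{eq:mink}
\end{equation}
The last step is checked separately for $\Gamma^{1/m}$ smaller and larger than
$\Lambda\ell$.

\emph{Gaussian opacity.} Take $H=\Gamma_0(v/U)^2$ for $0\le v\le U$, and $m=2$.
With $t=\Gamma/\Gamma_0$ and $\lambda=\ell/U$,
\begin{equation}
\epsilon=\int_0^1\frac{dt}{t}\,\frac{\Delta}{\Gamma_0}
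\le\int_0^{4\lambda^2}dt+\int_{4\lambda^2}^1\frac{dt}{t}
\left(2\lambda\sqrt t+\lambda^2\right),
\end{equation}
which is the limit on $\epsilon$ in (\ref{eq:upper}).

Let $X=e^u$, and let $\langle\cdot\rangle_+$ be the normalized average over the states
that are not transparent. Then $t=1-\langle\exp(-e^{-v}X)\rangle_+$ is concave in
$X$, so that $X/t$ increases with $t$. Chebyshev's integral inequality for the two
increasing functions $X/t$ and $t$ gives
\begin{equation}
\frac{\sigma_{\rm parton}}{\sigma_{\rm tot}}
=\langle e^{-v}\rangle_+\int_0^1dt\,\frac Xt
\le2\,\langle e^{-v}\rangle_+\int_0^1dt\,X
=2\,\langle e^{-v}\rangle_+\langle e^{v}\rangle_+
\le2\cdot\frac{2}{U^2}\cdot\frac{2e^U}{U} .
\end{equation}
We have used $\int_0^1X\,dt=\int_0^\infty(1-t)\,dX$. This completes the proof of
(\ref{eq:upper}).

\emph{General opacity and general $k$.} Choose $m$ with $p+1/m<2$, and a small
$\beta>0$. Define
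\begin{equation}
\nu(\Gamma)=\frac1N\left[\sqrt{a(\Gamma)}+\beta\,\Gamma^{1/m-1}\right],\qquad
\int_0^{\Gamma_0}d\Gamma\,\nu=1,\qquad N=\sqrt K+O(\beta).
\end{equation}
Let $\hat H$ be the inverse of the function $\Gamma\mapsto\int_0^\Gamma\nu$, extended
by constants outside $[0,1]$, and take $H(v)=\hat H(v/kU)$. The derivative
$\hat H'=1/\nu(\hat H)$ is bounded, and continuous on $(0,1)$. The function $H^{1/m}$
has Lipschitz constant at most $N/(m\beta kU)$.

For $U\to\infty$, locally uniformly in $\tau\in(0,1)$, one has
$F(kU\tau)\to\hat H(\tau)$ and $kU\Delta\to\ell\hat H'(\tau)$. Thus
$kU\Delta\to\ell/\nu(\Gamma)$ at each fixed $\Gamma$ in $(0,\Gamma_0)$.
By (\ref{eq:mink}), $U\Delta$ is bounded by a fixed multiple of $\Gamma^{1-1/m}$,
which is integrable with weight $a$. Dominated convergence gives
\begin{equation}
kUD\to\ell\int_0^{\Gamma_0}d\Gamma\,\frac a\nu\le\ell\,N\sqrt K .
\label{eq:Dlim}
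\end{equation}

We now use $k$ shapes to remove the large eikonals. For the states with
$(i-1)U\le v<iU$, where $i=1,\dots,k$, replace $\Omega=e^{u-v}$ by
\begin{equation}
\Omega=e^{(i-1)U-v}\,\min\left\{e^{u-(i-1)U},~Ue^U+e^{u-(k-1)U}\right\},
\end{equation}
and determine $u(b)$ again from $\langle G\rangle=\Gamma(b)$. This is an unmixed model
with $k$ decreasing shapes.

For $U\ge1$ the replacement has no effect when $u\le U$. Whenever it has an effect,
both the old and the new $\Omega$ exceed $U$. At fixed $u$ it therefore changes
$\langle G\rangle$ and $\Delta$ by at most $e^{-U}$, and only in a range where
$\Gamma$ stays away from zero. Both the pointwise limit and the domination used in
(\ref{eq:Dlim}) remain valid.

Every state that is not transparent has $\Omega\ge e^{u-kU}$. Consequently
$\Gamma_0-\Gamma\le\Gamma_0\exp(-e^{u-kU})$, and all states satisfy
\begin{equation}
\Omega\le\Omega_{\rm max}=e^U\left[U+\ln\frac{\Gamma_0}{\Gamma_0-\Gamma}\right].
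\end{equation}
From $\Omega\le(1+\Omega)G$ we get
$\langle\Omega\rangle\le(1+\Omega_{\rm max})\Gamma$, and hence
$\sigma_{\rm parton}=O(Ue^U)$.

Given a small target deficit $D$, choose $U=(1+\beta)\,\ell N\sqrt K/(kD)$.
By (\ref{eq:Dlim}) the model has deficit at most $D$. Letting $D\to0$ and then
$\beta\to0$ proves the upper limits in (\ref{eq:asym}) and (\ref{eq:sharp}).

\section{Lower limit on the exponent for unmixed models}
\label{app:const}
We write $\kappa=499/720$ and $\ell=\ln2$. In an unmixed model, let $\mu_i$ be the
distribution of $v=-\ln\alpha_i$ over the states with $\alpha_i>0$. Its total mass is
at most 1. Define
\begin{equation}
F_i(u)=\int d\mu_i(v)\left[1-\exp(-e^{u-v})\right],\qquad
\Delta_i(u)=F_i(u+\ell)-F_i(u).
\end{equation}
Then $y_i=F_i'(u_i)$ and $\Delta\ge\Delta_i(u_i)$, so that
\begin{equation}
D\ge\sum_i\int a\,F_i'\,\Delta_i\,du_i .
\label{eq:Dunmixed}
\end{equation}
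We first study one value of $i$, and drop the index. For an interval $J$ of length $L$
in the variable $u$, put
\begin{equation}
M=\int_Jdu\,F',\qquad \mathcal E=\int_Jdu\,F'\Delta .
\end{equation}
We claim that, for $R\ge3$,
\begin{equation}
M\le\left[1+O(e^{-R})\right]\sqrt{\mathcal EL/\kappa}+e^{-R}+\theta_R(\mathcal E),
\label{eq:local}
\end{equation}
uniformly in $\mu$ and $J$, with a function $\theta_R$ that vanishes as
$\mathcal E\to0$. The proof has three steps.

\emph{End points.} For $\Lambda\ge1$, separating $\Omega\le\Lambda$ from
$\Omega>\Lambda$ gives $F'\le(1+\Lambda)\Delta+\Lambda e^{-\Lambda}$.
Since $M\le1$, it follows that
$\int_JF'^2du\le(1+\Lambda)\mathcal E+\Lambda e^{-\Lambda}$. By Cauchy--Schwarz, the
part of $J$ within $2R$ of an end point contributes to $M$ at most
\begin{equation}
\theta_R(\mathcal E)=\inf_{\Lambda\ge1}
\sqrt{4R\left[(1+\Lambda)\mathcal E+\Lambda e^{-\Lambda}\right]} .
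\end{equation}
Let $\mu'$ be the restriction of $\mu$ to the points of $J$ at distance at least $R$
from both end points, and let $M'$ be its mass. Over the remaining part of $J$, the
opacity of a state not in $\mu'$ changes by at most $e^{-R}$. Therefore
\begin{equation}
M\le M'+e^{-R}+\theta_R(\mathcal E).
\label{eq:MM}
\end{equation}

\emph{Pairs of states.} For two states $v$ and $v'$, with $\Omega=e^{u-v}$,
$\Omega'=e^{u-v'}$, $t=v-v'$ and $r=e^t$, one has
\begin{equation}
\int_{-\infty}^{\infty}du~\Omega e^{-\Omega}\left(e^{-\Omega'}-e^{-2\Omega'}\right)
=\frac1{1+r}-\frac1{1+2r} .
\end{equation}
The symmetric part of this expression is
\begin{equation}
h(t)=\frac{3}{10+8\cosh t},\qquad
\frac16\,e^{-|t|}\le h(t)\le\frac34\,e^{-|t|} .
\end{equation}
Suppose that both states belong to $\mu'$. Below $J$ the integrand is at most
$\Omega\Omega'$, and contributes at most $e^{-2R-|t|}/2$. Above $J$ it is at most
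$\Omega e^{-\Omega-\Omega'}$, and contributes at most
$\exp(-e^{R+|t|})\le e^{-R-|t|}$. The sum is at most $9e^{-R}h(t)$, so that
\begin{equation}
\mathcal E\ge\left(1-9e^{-R}\right)\iint d\mu'(v)\,d\mu'(v')\,h(v-v') .
\label{eq:pair}
\end{equation}

\emph{A positive definite minorant.} We bound this pair energy with the method of
positive definite minorants, familiar from energy minimization problems \cite{CK}.
With $z=1/(1+\cosh t)\le1/2$,
\begin{equation}
h=\frac38\,\frac{z}{1+z/4}
=\frac38\left(z-\frac{z^2}{4}+\frac{z^3/16}{1+z/4}\right)
\ge h_-\equiv\frac38\left(z-\frac{z^2}{4}+\frac{z^3}{18}\right)\ge0 .
\end{equation}
The Fourier transform of $z$ is $2\pi q/\sinh\pi q$. The identity
$(z^n)''=n^2z^n-n(2n+1)z^{n+1}$ shows that the transforms of $z^2$ and $z^3$ carry the
extra factors $(1+q^2)/3$ and $(1+q^2)(4+q^2)/30$. Hence
\begin{equation}
\int dt~e^{iqt}h_-(t)=\frac{\pi q}{\sinh\pi q}~\frac{(q^2-20)^2+99}{720}>0 ,
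\end{equation}
and the value at $q=0$ is $\kappa$.

The bilinear form $Q$ with kernel $h_-$ is thus positive. Let $\mu_J$ be the Lebesgue
measure on $J$. Then
\begin{equation}
Q(\mu_J,\mu_J)\le\kappa L,\qquad
Q(\mu',\mu_J)\ge M'\left(\kappa-\tfrac32e^{-R}\right).
\end{equation}
The Cauchy--Schwarz inequality for $Q$ gives
$Q(\mu',\mu')\ge M'^2(\kappa-\tfrac32e^{-R})^2/(\kappa L)$. Together with
(\ref{eq:MM}) and (\ref{eq:pair}), this proves (\ref{eq:local}).

To conclude, divide a closed interval contained in $(0,\Gamma_0)$ into finitely many
intervals $I_n$, and let $a_n$ be the minimum of $a$ on $I_n$. Let $b_*>0$ be the
impact parameter corresponding to the largest value of $\Gamma$ included, and fix
$\delta>0$. Let $J_{ni}$ be the range covered by $u_i$ when $\Gamma\in I_n$ and
$x_i\ge\delta$, with corresponding quantities $M_{ni}$, $\mathcal E_{ni}$ and
$L_{ni}$. Equations (\ref{eq:flux}) and (\ref{eq:Dunmixed}), and the inequality
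$2\pi b_*^2\,x_i(b_*)\le\sigma_{\rm parton}$, give
\begin{equation}
\sum_iM_{ni}\ge|I_n|-k\delta,\qquad
\sum_{n,i}a_n\mathcal E_{ni}\le D,\qquad
\sum_{n,i}L_{ni}\le k\ln\left(1+\frac{\sigma_{\rm parton}}{2\pi b_*^2\delta}\right).
\end{equation}
In particular every $\mathcal E_{ni}$ tends to zero with $D$, uniformly over the
models. We multiply (\ref{eq:local}) by $\sqrt{a_n}$, sum over $n$ and $i$, and apply
Cauchy--Schwarz once more:
\begin{equation}
\sum_n\sqrt{a_n}\,|I_n|\le\left[1+O(e^{-R})\right]
\left[\frac{kD}{\kappa}\,
\ln\left(1+\frac{\sigma_{\rm parton}}{2\pi b_*^2\delta}\right)\right]^{1/2}
+O(\delta+e^{-R})+o(1) .
\end{equation}
The error terms do not depend on the model. We take first $D\to0$, then $R\to\infty$
and $\delta\to0$. Finally we refine the partition and let it exhaust $(0,\Gamma_0)$.
The left hand side tends to $\sqrt K$, and the lower limit in (\ref{eq:sharp}) follows.

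\end{document}
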